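\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\def\d{\mathrm{d}}\def\e{\mathrm{e}}
\def\M{\mathscr{M}}\def\C{\mathscr{C}}\def\eps{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Structure of measure-valued branching}
\smallskip
\centerline{\Large\bf processes in varying environments}
\bigskip\bigskip

{\narrower\narrower
\noindent\textit{Abstract}: We classify measure-valued branching processes in varying environments without any moment, continuity or Feller assumption. Types range over standard Borel spaces, and time over an arbitrary countable set, for instance a dense one. After a deterministic reweighting of the types, the cumulant semigroup solves the integral equation of a superprocess, whose branching mechanism is an additive functional of L\'evy--Khintchine form. The parameters are unique. They are characterized by the condition that one explicit additive functional of the motion exists and has no jump larger than one. This gives a structure theorem of the kind proved by Dynkin, Kuznetsov and Skorokhod (1994), free of their moment and regularity hypotheses, together with its exact converse. For a single type the condition becomes the admissibility condition of Fang and Li (2022).
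\par}

\bigskip

\section{Introduction}

A \textit{measure-valued branching process} (MB-process) describes a continuum population whose members carry types and reproduce independently. The notion goes back to Ji\v{r}ina (1958) and Watanabe (1968), and a basic problem is to find all such processes. In homogeneous time this was done by Silverstein (1968) for one type, by Watanabe (1969) for two types and by Rhyzhov and Skorokhod (1970) for finitely many. On a general type space the standard examples are the \textit{superprocesses}, which are built from a Markov motion and a branching mechanism of L\'evy--Khintchine form; see Dynkin (1991), Dawson et al.\ (2002) and Li (2011). Dynkin et al.\ (1994) proved that a subcritical MB-process satisfying the usual regularity conditions is a superprocess, provided its total mass has finite second moments. See also Dynkin (1994) and Leduc (2000), where moment and regularity hypotheses are again in force.

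Such hypotheses are restrictive when the environment varies. Even for one type, the limits of Galton--Watson processes found by Bansaye and Simatos (2015) may have infinite means, explode, and jump at fixed times. Fang and Li (2022) constructed those limits from a drift $b_1$ of locally bounded variation, a continuous increasing function $c$ and a L\'evy measure $m(\d s,\d z)$ satisfying
\begin{equation}\label{FL}
\Delta b_1(s)+\int_0^1 z\,m(\{s\},\d z)\le 1,\qquad s>0.
\end{equation}
A further limit theorem was given by Fang et al.\ (2022), and the construction was extended to two types by Li and Zhang (2025a, b). In the converse direction, Gumenyuk et al.\ (2022) characterized the one-type semigroups that are absolutely continuous in time.

In this work we solve the classification problem with no moment condition and no regularity in time or in type. Let $D$ be a countable subset of $[0,T]$ containing $0$ and $T$. The main case is that of a dense set, which determines the law of any stochastically right continuous process. Except in Theorem~\ref{t4}, where the whole interval is used, the letters $a,b,q,r,t$ denote elements of $D$. Let $E_t$ be a standard Borel space, $B(E_t)$ the set of its bounded Borel functions and $M(E_t)$ the set of its finite measures. We write $\nu(f)=\int f\d\nu$ and $|\nu|=\nu(1)$, and ``positive'' means nonnegative. A map $V:B(E')^+\to B(E)^+$ is a \textit{cumulant} if there are kernels $\lambda$ and $L$ such that
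\begin{equation}\label{LK}
Vf(x)=V0(x)+\lambda(x,f)+\int_{M(E')\setminus\{0\}}(1-\e^{-\nu(f)})L(x,\d\nu).
\end{equation}
A \textit{cumulant semigroup} is a family of cumulants $V_{r,t}:B(E_t)^+\to B(E_r)^+$, $r\le t$, such that $V_{r,r}$ is the identity and $V_{r,t}=V_{r,q}V_{q,t}$ for $r\le q\le t$. An \textit{MB-process in varying environments} (MBVE-process) is a Markov process $X$ whose transition kernels satisfy
\begin{equation}\label{Q}
\int_{M(E_t)}\e^{-\nu(f)}Q_{r,t}(\mu,\d\nu)=\e^{-\mu(V_{r,t}f)},
\end{equation}
any missing mass being sent to a trap $\infty$. Formula \eqref{LK} is just the L\'evy--Khintchine formula of the infinitely divisible law $Q_{r,t}(\delta_x,\cdot)$; see Li (2011, Section~2.1).

We call the semigroup \textit{normalized} if $V_{r,t}1=1$ for all $r\le t$. The general case reduces to this one. Put $h_r=V_{r,T}1$. On the type spaces $\{h_r>0\}$ the maps $f\mapsto h_r^{-1}V_{r,t}(h_tf)$ form a normalized cumulant semigroup, namely that of the weighted process $h_t(x)X_t(\d x)$. If $h$ never vanishes, it determines the original semigroup. The types where $h$ vanishes leave no descendants at time $T$, and are the counterpart of the bottlenecks of the one-type theory. In their presence one still recovers every $V_{r,T}$, and any time may be chosen as the horizon $T$.

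We now describe the parameters. A \textit{spine} is a family $P$ of sub-Markov kernels $P_{r,t}$ from $E_r$ to $E_t$ such that $P_{r,r}$ is the identity and $P_{r,t}=P_{r,q}P_{q,t}$. Let $\Pi_{r,x}$ be the law of the associated Markov process $(\xi_q:q\ge r)$ started at $x$, which is sent to a trap $\partial$ when it dies. Functions and kernels on $E_q$ are taken to vanish at $\partial$. A \textit{cut} $s$ is a splitting of $D$ into a lower part containing $0$ and an upper part containing $T$. We write $q<s$ or $q>s$ according to the part containing $q$, and $(r,t]$ for the set of cuts with $r<s<t$. If $D$ is dense, a cut is simply a real number, except that each $q\in D$ is doubled into $q-$ and $q+$. Limits as $q\downarrow s$ are taken along the upper part, and mean the value at its least element if there is one. The lifetime $\zeta$ of the spine is a cut, unless the spine survives.

A \textit{mark} is a triple $\gamma=(s,z,\eta)$, where $s$ is a cut, $z\in[0,\infty)$, and $\eta=(\eta_q:q>s)$ is an entrance law of unit initial mass:
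\[
\eta_q\in M(E_q),\qquad \eta_qP_{q,t}=\eta_t\quad(s<q\le t),\qquad \lim_{q\downarrow s}|\eta_q|=1.
\]
It represents a mass $z\eta$ born at $s$. Let $\Pi_\eta$ be the law of the spine $(\xi_q:q>s)$ with this entrance law, and let $\M$ be the space of marks. We also write $(r,t]$ for the set of marks with $s\in(r,t]$, and $\int_r^t$ for integration over it. Suppose that for each $r$ we are given a kernel $x\mapsto\Gamma_{r,x}$ from $E_r$ to $\M$, carried by $(r,T]$, such that:
\begin{itemize}
\item[(1.A)] for $r\le t$ we have $\Gamma_{r,x}(r,t]\le 1-P_{r,t}1(x)$, and the restriction of $\Gamma_{r,x}$ to $(t,T]$ is $\int P_{r,t}(x,\d y)\Gamma_{t,y}$.
\end{itemize}
Thus the spine may leave a mark when it dies, and $\Gamma_{r,x}$ is the law of that mark. Revive the spine once, using the entrance law of the mark. The joint law of the revived path $\omega$ and the mark is the finite measure $\C_{r,x}(\d\omega,\d\gamma)$ determined by
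\begin{equation}\label{C}
\C_{r,x}\big[HH'\phi(\gamma)1_{(a,b]}(\gamma)\big]
=\Pi_{r,x}\Big[H\int_a^b\phi(\gamma)\,\Pi_\eta(H')\,\Gamma_{a,\xi_a}(\d\gamma)\Big].
\end{equation}
Here $r\le a<b$, and $\phi,H,H'$ are bounded Borel functions of $\gamma$, of $(\xi_q:q\le a)$ and of $(\xi_q:q\ge b)$, respectively. Let $k(z)=z/(\e^z-1-z)$, which decreases from $k(0)=\infty$ to $0$. We call $(P,\Gamma)$ \textit{admissible} if (1.A) holds and:
\begin{itemize}
\item[(1.B)] for every $(r,x)$ there is a kernel $A$ with $\C_{r,x}(\d\omega,\d\gamma)=\Pi_{r,x}(\d\omega)A(\omega,\d\gamma)$, and $\Pi_{r,x}$-a.s.\ the measure $k(z)A(\d\gamma)$ gives mass at most $1$ to each single cut.
\end{itemize}

For $v\ge0$ put $\Phi(0,v)=2v-v^2$ and
\[
\Phi(z,v)=\frac{1-\e^{-zv}-zv\e^{-z}}{1-\e^{-z}-z\e^{-z}},\qquad z>0.
\]
Let $\sigma_{r,t}(x)=1-P_{r,t}1(x)-\Gamma_{r,x}(r,t]$, a positive term that corresponds to jumps of $X$ to $\infty$. Consider the backward equation
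\begin{equation}\label{main}
u_r(x)=P_{r,t}f(x)+\sigma_{r,t}(x)+\int_r^t\Phi(z,\eta(u))\,\Gamma_{r,x}(\d\gamma),\qquad r\le t,\ x\in E_r,
\end{equation}
where $\eta(u)=\lim_{q\downarrow s}\eta_q(u_q)$. The existence of these limits is part of the meaning of a solution.

\begin{theorem}\label{t1}
For every admissible pair $(P,\Gamma)$ there is a unique normalized cumulant semigroup such that $u_r=V_{r,t}f$ solves \eqref{main} for all $t$ and all $f\in B(E_t)$ with $\inf f>0$. If $1/2<\inf f\le\sup f\le1$, this is the only solution with values in $[\inf f,1]$.
\end{theorem}

\begin{theorem}\label{t2}
Every normalized cumulant semigroup arises in this way from exactly one admissible pair. Its spine is given by
\begin{equation}\label{spine}
P_{r,t}g=\lim_{\eps\downarrow0}\eps^{-1}\big[1-V_{r,t}(1-\eps g)\big],\qquad g\in B(E_t),
\end{equation}
and $\Gamma$ is the limit of the explicit kernels \eqref{Gn}.
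\end{theorem}

To write \eqref{main} in the familiar form, let $c(\d s)$ be the time marginal of $A$ on $\{z=0\}$. Let $m(\d s,\d\nu)$ be the image of $(1-\e^{-z}-z\e^{-z})^{-1}A$ on $\{z>0\}$ under $\gamma\mapsto(s,z\eta)$. For $\nu=z\eta$ write $|\nu|=z$ and $\nu(u)=z\eta(u)$, and put $u_s(\xi_s)=\lim_{q\downarrow s}u_q(\xi_q)$.

\begin{theorem}\label{t3}
Let $(P,\Gamma)$ be admissible. Then $A$ is an additive functional of the spine: for each Borel set $B\subset(a,b]$ of marks, there is a function of $(\xi_q:a\le q\le b)$ that equals $A(B)$ $\Pi_{r,x}$-a.s.\ for all $r\le a$ and all $x$. Almost surely $c$ has no atoms and
\begin{equation}\label{jump}
\int|\nu|\e^{-|\nu|}m(\{s\},\d\nu)\le1\quad\text{for every }s.
\end{equation}
For $f\in B(E_t)$ with $\inf f>0$, the function $u_r=V_{r,t}f$ satisfies
\begin{align}
u_r(x)=\sigma_{r,t}(x)+\Pi_{r,x}\Big[f(\xi_t)&+\int_r^t\big(2u_s(\xi_s)-u_s(\xi_s)^2\big)c(\d s)\notag\\
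&+\int_r^t\!\!\int\big(1-\e^{-\nu(u)}-\e^{-|\nu|}\nu(u)\big)m(\d s,\d\nu)\Big].\label{super}
\end{align}
If the martingales $q\mapsto P_{q,b}g(\xi_q)$, $g\in B(E_b)$, a.s.\ have no jumps before the lifetime, then the branching is local, that is, $\nu(u)=|\nu|u_s(\xi_s)$ for $m$-a.e.\ $(s,\nu)$.
\end{theorem}

Cuts and entrance laws disappear when the spine is regular. Let $E$ be a Borel subset of a compact metric space. We call a spine on $E$ indexed by $[0,T]$ a \textit{right process} if $P_{r,t}g(x)$ is jointly Borel, the paths can be taken right continuous in $E\cup\{\partial\}$ with $\partial$ isolated, and $q\mapsto P_{q,t}g(\xi_q)$ is a.s.\ right continuous on $[r,t]$ for every $g\in B(E)$.

\begin{theorem}\label{t4}
Let $(V_{r,t})$ be a normalized cumulant semigroup on $E$ indexed by all real $0\le r\le t\le T$, and suppose that the spine \eqref{spine} is a right process. Then $c$ and $m$ can be taken to be random measures on $(r,T]$ and $(r,T]\times M(E)$, and \eqref{super} holds for all real $r\le t$, with $\nu(u)=\nu(u_s)$ and with $u_s(\xi_s)$ understood literally.
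\end{theorem}

Some examples illustrate condition (1.B). Suppose there is one type and $p(t)=P_{0,t}1>0$. Then $A=1_{\{s<\zeta\}}\Gamma_0/p(s+)$. Put $\Delta b(s)=1-p(s+)/p(s-)$ and $\tilde m=\Gamma_0/[(1-\e^{-z}-z\e^{-z})p(s-)]$ on $\{z>0\}$. Condition (1.B) says that $c$ is continuous and $\Delta b(s)+\int z\e^{-z}\tilde m(\{s\},\d z)\le1$. This is \eqref{FL} with another truncation function. Next let the spine be a killed L\'evy process with L\'evy measure $J$, and let the mass $z\delta_{\xi_s+y}$, $y\ne0$, be born at rate $N(\d z,\d y)$. By the compensation formula, (1.B) says that $\int z\e^{-z}N(\d z,\d y)\le J(\d y)$. So non-local branching may have infinite variation. The atoms of $A$ may also sit at times depending on the type or the path, so that every time is a fixed discontinuity for some initial type. Finally, entrance laws cannot be avoided in general: if the types are ages in $(0,\infty)$, newborn mass has age $0$, which is not a type.

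The proofs use the operators $F_{r,t}g=1-V_{r,t}(1-g)$. They are the generating functionals of the particle system of prolific individuals, known from Evans and O'Connell (1994), Engl\"ander and Pinsky (1999), Duquesne and Winkel (2007) and Bertoin et al.\ (2008). Equation \eqref{main} is the decomposition of that system at its first branching, in the manner of Ikeda et al.\ (1968). Weighting by $h$ is the $h$-transformation used by Engl\"ander and Pinsky (1999) and Fang and Li (2022). The revival of a killed process is as in Meyer (1975), and (1.B) recognizes an increasing process from its Dol\'eans measure. Two points are new. An exact identity for two-particle terms, \eqref{key} below, replaces all regularity assumptions. Condition (1.B) then singles out the particle systems that come from a continuous mass. We do not construct a stochastic equation for the spatial process.

Section~2 collects elementary facts on cumulants and marks. In Section~3 we construct the semigroup of an admissible pair, and in Section~4 we extract an admissible pair from an arbitrary normalized semigroup. The four theorems are proved in Section~5.

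\section{Preliminaries}

Choose finite sets $\pi_n$ increasing to $D$ and containing $0$ and $T$. A \textit{cell} of $\pi_n$ is a set $(a,b]$ with $a,b$ consecutive in $\pi_n$. Let $(a_n(s),b_n(s)]$ be the cell containing $s$. We always take $n$ so large that $\pi_n$ contains the times under discussion.

The cuts form a closed subset $S$ of $\{0,1\}^D$, and each $(r,t]$ is open and closed in $S$. By the Borel isomorphism theorem we may give each $E_t$ a compact metric topology generating its $\sigma$-algebra. It serves only in compactness arguments, and no kernel is assumed continuous. With the convention $\eta_q=0$ for $q<s$, the space $\M$ is a Borel subset of the locally compact metrizable space
\[
\bar\M=S\times[0,\infty)\times\prod_{q\in D}\{\rho\in M(E_q):|\rho|\le1\}.
\]
Formula \eqref{C}, applied to the cells of $\pi_n$, defines a measure on the $\sigma$-algebra generated by $\gamma$ and $(\xi_q:q\in\pi_n)$. These measures are consistent. Indeed, when a point $q$ is inserted in a cell $(a,b]$, the entrance property applies to the marks in $(a,q]$ and (1.A) to those in $(q,b]$. So $\C_{r,x}$ exists by Kolmogorov's theorem. Its marginal on $\M$ is $\Gamma_{r,x}$, and it is carried by the pairs in which the path is alive at some time after $s$.

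By the upcrossing inequality, a bounded martingale $(Y_q)$ a.s.\ has one-sided limits $Y_{s-}$ and $Y_{s+}$ at all cuts, and they differ at no more than countably many cuts. We also use that a Radon--Nikodym density between two finite kernels can be chosen jointly Borel.

Put $k_\eps(z)=k(z\vee\eps)$ and
\[
G(z,v)=1-\Phi(z,1-v)=\frac{\e^{zv}-1-zv}{\e^z-1-z}=\sum_{j\ge2}p_j(z)v^j,\qquad G(0,v)=v^2.
\]
Here $p_j(z)\ge0$ and $\sum_jp_j(z)=1$, and $p_2$ is continuous, strictly positive and vanishes at infinity. Hence $|G(z,v)|\le v^2$ for $|v|\le1$, and
\begin{equation}\label{lip1}
|G(z,v)-G(z,v')|\le2\theta|v-v'|,\qquad 0\le v,v'\le\theta\le1/2.
\end{equation}
Let $J$ be a compact subinterval of $(-\infty,1)$. Both $G$ and $\partial G/\partial v$ are continuous on $[0,\infty)\times J$ and tend to $0$ as $z\to\infty$, uniformly on $J$. So for $\chi=p_2$ or $\chi=k$, and every $\eps>0$, there is a constant $C_\eps$ with
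\begin{equation}\label{lip2}
|G(z,v)-G(z,v')|\le(\eps+C_\eps\chi(z))|v-v'|,\qquad v,v'\in J.
\end{equation}

\begin{lemma}\label{l1}
A map $V:B(E')^+\to B(E)^+$ is a cumulant with $V1=1$ if and only if $Fg=1-V(1-g)$ has the form
\begin{equation}\label{F}
Fg(x)=Pg(x)+\int G(z,\rho(g))R(x,\d z,\d\rho),\qquad g\le1,
\end{equation}
where $z\in[0,\infty)$, $\rho$ runs over the probability measures on $E'$, and the kernels $P,R$ satisfy
\begin{equation}\label{dom}
P1(x)+|R(x,\cdot)|\le1,\qquad \int k(z)\rho(\cdot)R(x,\d z,\d\rho)\le P(x,\cdot).
\end{equation}
\end{lemma}

\begin{proof}
If $V1=1$, then \eqref{LK} gives $Fg=\lambda(g)+\int\e^{-|\nu|}(\e^{\nu(g)}-1)L(\d\nu)$. Put $P=\lambda+\int\e^{-|\nu|}\nu L(\d\nu)$, and let $R$ be the image of $(1-\e^{-|\nu|}-|\nu|\e^{-|\nu|})L(\d\nu)$ under $\nu\mapsto(|\nu|,\nu/|\nu|)$. Then \eqref{F} holds, $P-\int k(z)\rho\,\d R=\lambda$, and $1-P1-|R|=V0$. Conversely, \eqref{dom} implies that $R$ does not charge $\{z=0\}$, and the same relations define $L$, $\lambda$ and $V0$.
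\end{proof}

We call such an $F$ a \textit{generating operator} with \textit{linear part} $P$. Note that $|Fg-Pg|\le\|g\|^2(1-P1)$ when $\|g\|\le1$. A composition $VV'$ of cumulants is a cumulant, as one sees by expressing $1-\e^{-\nu(V'f)}$ through \eqref{Q}. So generating operators compose, and so do their linear parts. For a semigroup of generating operators indexed by $\pi_n$, telescoping gives
\begin{equation}\label{tel}
F_{r,t}g=P_{r,t}g+\sum_{(a,b]\subset(r,t]}P_{r,a}(F_{a,b}-P_{a,b})(F_{b,t}g),
\end{equation}
where the sum is over cells of $\pi_n$.

\begin{lemma}\label{l2}
Let $N$ be a finite measure on pairs $(z,\rho)$ with $z\in[0,\infty)$, $\rho\in M(E')$ and $|\rho|\le1$. The integrals $\int G(z,\rho(g))\d N$, $0\le g\le1/3$, determine $\int_{\{z=0\}}|\rho|^2\d N$ and the image of $1_{\{z>0\}}|z\rho|^3(\e^z-1-z)^{-1}N$ under $(z,\rho)\mapsto z\rho$. In particular, a generating operator is determined by its values for $0\le g\le1/3$.
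\end{lemma}

\begin{proof}
Let $N'$ be the image in question. For $0\le g\le1/4$, replace $g$ by $g+\eps$ and differentiate three times at $\eps=0+$. The result is $\int\e^{\nu(g)}N'(\d\nu)$, and this moment generating functional determines $N'$. The contribution of $\{z>0\}$ to the original integral is then known. Subtract it and take $g=1/3$.
\end{proof}

\begin{lemma}\label{l3}
Let $F^n$ be generating operators with a common linear part $P$. If $F^ng$ converges pointwise for every Borel $0\le g\le1/3$, then the limit is the restriction of a generating operator with linear part $P$.
\end{lemma}

\begin{proof}
Fix $x$ and let $R$ be a vague limit point of $R^n(x,\cdot)$. Testing with $k_\eps(z)\rho(g)$ for continuous $g\ge0$ and letting $\eps\to0$, we see that $R$ satisfies \eqref{dom}. Along the subsequence, $\int G(z,\rho(g))\d R^n\to\int G(z,\rho(g))\d R$ for continuous $g$ with values in $[0,1/3]$. By \eqref{lip2} and \eqref{dom}, replacing $g$ by $g'$ changes each of these integrals by at most $\eps+C_\eps P(x,|g-g'|)$. So the convergence extends to Borel $g$. By Lemma~\ref{l2} the limit point is unique. It is therefore the limit of the whole sequence, and a kernel in $x$.
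\end{proof}

\begin{lemma}\label{l4}
A finite measure $\Gamma$ on $\M$ is determined on $\{z>0\}$ by the integrals $\int_a^bG(z,\eta_b(g))\d\Gamma$, where $a<b$ and $0\le g\le1/3$. These integrals also determine the mass of each set $\{z=0\}\cap(a,b]$.
\end{lemma}

\begin{proof}
Put $\nu^n=z\eta_{b_n(s)}$. By Lemma~\ref{l2}, the integrals determine the joint law of $\nu^n$ and the cell of $s$ under $1_{\{z>0\}}|\nu^n|^3(\e^z-1-z)^{-1}\Gamma$. For $q\in\pi_n$ the measure $z\eta_q$ is a function of this pair, and $|\nu^n|\uparrow z$. By dominated convergence they determine the law of $(s,z,z\eta)$ under $1_{\{z>0\}}z^3(\e^z-1-z)^{-1}\Gamma$. They also determine the integral of $|\eta_{b_n(s)}|^2$ over $\{z=0\}\cap(a,b]$, which tends to the mass of that set.
\end{proof}

\begin{lemma}\label{l5}
Let $(P,\Gamma)$ be admissible, $g\in B(E_b)$ and $Y_q=P_{q,b}g(\xi_q)$. Then $\eta_b(g)=Y_{s-}=Y_{s+}$ holds $\C_{r,x}$-a.e.\ on $\{s<b,\ z=0\}$. If $Y$ a.s.\ has no jumps before the lifetime, the same holds on $\{s<b\}$.
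\end{lemma}

\begin{proof}
Let $B$ be the set of marks in question. Since $k(0)=\infty$, the restriction of $A$ to $\{z=0\}$ charges no single cut. So in both cases (1.B) gives $Y_{s-}=Y_{s+}$ a.e.\ on $B$. By \eqref{C}, the conditional mean of $Y_{b_n(s)}$ under $\C_{r,x}$, given $\gamma$ and $\xi_{a_n(s)}$, is $\eta_b(g)$. Hence
\[
\C_{r,x}\big[|\eta_b(g)-Y_{a_n(s)}|;B\big]\le\C_{r,x}\big[|Y_{b_n(s)}-Y_{a_n(s)}|;B\big]\to0.\qedhere
\]
\end{proof}

\section{Construction of cumulant semigroups}

In this section $(P,\Gamma)$ is an admissible pair. With $g=1-f$ and $w=1-u$, equation \eqref{main} reads
\begin{equation}\label{S}
w_r(x)=P_{r,t}g(x)+\int_r^tG(z,\eta(w))\,\d\Gamma_{r,x}.
\end{equation}

\begin{prop}\label{p1}
If $0\le g\le\theta<1/2$, then \eqref{S} has a unique solution $w_r=F_{r,t}g$ with values in $[0,\theta]$. We have $F_{r,t}=F_{r,q}F_{q,t}$ and, for every mark with $s<q\le t$,
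\begin{equation}\label{near}
0\le F_{r,t}g-P_{r,t}g\le\|g\|^2(1-P_{r,t}1),\qquad |\eta(w)-\eta_q(w_q)|\le1-|\eta_q|.
\end{equation}
\end{prop}

\begin{proof}
Consider the families $w=(w_r:r\le t)$ of Borel functions with values in $[0,\theta]$ such that $w_r\ge P_{r,q}w_q$ for $r\le q\le t$. For these, $\eta(w)$ exists as a monotone limit. Let $\tilde w$ be the right-hand side of \eqref{S}. By (1.A) we have $\tilde w_r\le\theta P_{r,t}1+\theta^2(1-P_{r,t}1)\le\theta$ and
\[
\tilde w_r(x)=P_{r,q}\tilde w_q(x)+\int_r^qG(z,\eta(w))\,\d\Gamma_{r,x}.
\]
So $w\mapsto\tilde w$ preserves the class. Since $\Gamma_{r,x}$ has mass at most $1$, by \eqref{lip1} this map is a contraction in the uniform norm with constant $2\theta$. This gives existence and uniqueness. The last display and uniqueness give the semigroup property. The first bound in \eqref{near} follows by taking $\theta=\|g\|$. It implies $0\le\eta_{q'}(w_{q'})-\eta_q(w_q)\le|\eta_{q'}|-|\eta_q|$ for $s<q'\le q$, and hence the second.
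\end{proof}

\begin{prop}\label{p2}
There is a normalized cumulant semigroup with $1-V_{r,t}(1-g)=F_{r,t}g$ for $0\le g\le1/3$.
\end{prop}

\begin{proof}
\textit{Step 1.} It suffices to show that each $F_{r,t}$ extends to a generating operator with linear part $P_{r,t}$, since the semigroup property then extends by Lemma~\ref{l2}. Let $\Gamma^\eps$ be the image of $\Gamma$ under the replacement of $z$ by $z\vee\eps$. As $k$ is decreasing, $(P,\Gamma^\eps)$ is admissible. By the contraction estimate, the corresponding solutions differ from those of \eqref{S} by at most
\[
3\sup\{|G(z\vee\eps,v)-G(z,v)|:z\ge0,\ 0\le v\le1/3\},
\]
which tends to $0$ with $\eps$. By Lemma~\ref{l3} we may therefore assume that $z$ is bounded away from $0$ under $\Gamma$. Then $k(z)$ is bounded.

\textit{Step 2.} For a cell $(a,b]$ of $\pi_n$ put $K_{a,b}(y,\cdot)=\int_a^bk(z)\eta_b(\cdot)\d\Gamma_{a,y}$. We claim that, for every $(r,x)$,
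\begin{equation}\label{Delta}
\Delta_n(r,x):=\sum_{(a,b]\subset(r,T]}\int P_{r,a}(x,\d y)\,(K_{a,b}-P_{a,b})^+(y,E_b)\longrightarrow0.
\end{equation}
Write $\bar A=k(z)A$. Let $B\subset E_a\times E_b$ be a Borel set whose sections are positive Hahn sets of $K_{a,b}-P_{a,b}$. By \eqref{C} and (1.B), the term of the sum indexed by $(a,b]$ is
\[
\Pi_{r,x}\big[1_B(\xi_a,\xi_b)(\bar A(a,b]-1)\big]\le\Pi_{r,x}\big[(\bar A(a,b]-1)^+\big].
\]
The time marginal of $\bar A$ is a finite measure on the compact set $S$. So the largest mass of a cell decreases to the largest atom, which is at most $1$. At most $|\bar A|$ cells have mass exceeding $1$. Hence $\sum(\bar A(a,b]-1)^+\to0$ a.s. This sum is dominated by the integrable variable $|\bar A|$, and \eqref{Delta} follows.

\textit{Step 3.} Choose a jointly Borel function $\varphi_y(y')\in[0,1]$ with $\varphi_yK_{a,b}(y,\cdot)=(K_{a,b}\wedge P_{a,b})(y,\cdot)$, and define
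\[
F^n_{a,b}g(y)=P_{a,b}g(y)+\int_a^bG(z,\eta_b(\varphi_yg))\,\d\Gamma_{a,y}.
\]
Put $\nu=z\varphi_y\eta_b$, so that $|\nu|\le z$. Let $R(y,\cdot)$ be the image under $\gamma\mapsto(|\nu|,\nu/|\nu|)$ of the measure
\[
\frac{\e^{|\nu|}-1-|\nu|}{\e^z-1-z}\,1_{(a,b]}\,\Gamma_{a,y}.
\]
Then $F^n_{a,b}$ has the form \eqref{F}. Moreover $|R|\le1-P_{a,b}1$ and $\int k(z)\rho\,\d R=\varphi_yK_{a,b}\le P_{a,b}$. So $F^n_{a,b}$ is a generating operator. Composing over cells, we obtain generating operators $F^n_{r,t}$, for $r\le t$ in $\pi_n$, with linear parts $P_{r,t}$.

\textit{Step 4.} Let $0\le g\le1/3$, $w^n_r=F^n_{r,t}g$ and $w_r=F_{r,t}g$. Both take values in $[0,1/3]$. Apply \eqref{tel} to $F^n$. By \eqref{lip2}, removing the factors $\varphi_y$ changes the result by at most $\eps+C_\eps\Delta_n(r,x)$. So, for every $(r,x)$,
\[
w^n_r(x)=P_{r,t}g(x)+\int_r^tG\big(z,\eta_{b_n(s)}(w^n_{b_n(s)})\big)\d\Gamma_{r,x}+o(1).
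\]
Let $\delta=\sup_{q,y}\limsup_n|w^n_q(y)-w_q(y)|$. For $s<q\le t$ we have $|\eta_{b_n(s)}(w^n_{b_n(s)})-\eta_q(w^n_q)|\le1-|\eta_q|$, as in \eqref{near}. Thus
\[
\limsup_n\big|\eta_{b_n(s)}(w^n_{b_n(s)})-\eta(w)\big|\le2(1-|\eta_q|)+\delta.
\]
Letting $q\downarrow s$ and using \eqref{lip1} and Fatou's lemma, we get $\delta\le2\delta/3$. So $\delta=0$, and Lemma~\ref{l3} completes the proof.
\end{proof}

\section{Parameters of MBVE-processes}

Now let $(V_{r,t})$ be an arbitrary normalized cumulant semigroup. Let $F_{r,t}$, $P_{r,t}$ and $R_{r,t}$ be given by Lemma~\ref{l1}. Then $P$ is a spine and \eqref{spine} holds.

Let $J\ni0$ be a compact subinterval of $(-\infty,1)$. Since $V_{r,t}$ is increasing and concave and fixes $1$, the operator $F_{r,t}$ preserves $J$-valued functions. For such $g$, formula \eqref{F} gives $|F_{r,t}g-P_{r,t}g|\le C(1-P_{r,t}1)$, where $C$ depends only on $J$. Arguing as for \eqref{near}, we see that for $w_r=F_{r,t}g$ and every mark with $s<q\le t$ the limit $\eta(w)$ exists and
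\begin{equation}\label{near2}
|\eta(w)-\eta_q(w_q)|\le C(1-|\eta_q|).
\end{equation}

For a probability measure $\rho$ on $E_b$, let $\gamma(b,z,\rho)$ be the mark whose cut has upper part $D\cap[b,T]$ and whose entrance law is $\eta_q=\rho P_{b,q}$. For $r\in\pi_n$ define
\begin{equation}\label{Gn}
\Gamma^n_{r,x}=\sum_{(a,b]\subset(r,T]}\int P_{r,a}(x,\d y)\int R_{a,b}(y,\d z,\d\rho)\,\delta_{\gamma(b,z,\rho)},
\end{equation}
the sum being over cells of $\pi_n$. These kernels satisfy (1.A) for times in $\pi_n$, and \eqref{tel} becomes
\begin{equation}\label{Sn}
F_{r,t}g(x)=P_{r,t}g(x)+\int_r^tG\big(z,\eta(F_{\cdot,t}g)\big)\,\d\Gamma^n_{r,x}.
\end{equation}
Replace $g$ by $\eps g$ and compare the coefficients of $\eps^2$. This gives, for all $r<t$ in $\pi_n$,
\begin{equation}\label{key}
\int_r^tp_2(z)\eta_t(g)^2\,\d\Gamma^n_{r,x}=\int p_2(z)\rho(g)^2R_{r,t}(x,\d z,\d\rho).
\end{equation}
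The right-hand side does not depend on $n$. We draw two conclusions for fixed $(r,x)$. First, with the finite measure $\mu_q=\int\rho\,R_{r,q}(x,\d z,\d\rho)$ on $E_q$,
\begin{equation}\label{k1}
\int p_2(z)\eta_q(g)^2\,\d\Gamma^n_{r,x}\le\mu_q(g^2).
\end{equation}
Second, put $\beta_n=\int p_2(z)\d\Gamma^n_{r,x}\le1$. Applying \eqref{key} with $g=1$ on the cells of $\pi_l$ and summing, we obtain
\begin{equation}\label{k2}
\int p_2(z)\big(1-|\eta_{b_l(s)}|^2\big)\d\Gamma^n_{r,x}=\beta_n-\beta_l,\qquad n\ge l.
\end{equation}
In particular, $\beta_n$ increases to a limit $\beta_\infty$.

A \textit{test function} is a function on $\bar\M$ of the form $\Psi=\psi(s,z,\eta_{q_1}(g_1),\dots,\eta_{q_j}(g_j))$. Here the $g_i$ are bounded Borel functions, and $\psi$ is bounded, continuous and tends to $0$ uniformly as $z\to\infty$.

\begin{prop}\label{p3}
Fix $(r,x)$, and suppose $\Gamma^n_{r,x}\to\Gamma$ vaguely on $\bar\M$ along a subsequence. Then $\int\Psi\d\Gamma^n_{r,x}\to\int\Psi\d\Gamma$ along that subsequence for every test function. The measure $\Gamma$ is carried by the marks in $(r,T]$ and satisfies $\Gamma(r,t]\le1-P_{r,t}1(x)$. Equation \eqref{Sn} holds with $\Gamma$ in place of $\Gamma^n_{r,x}$ whenever $g\in B(E_t)$ and $\sup g<1$.
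\end{prop}

\begin{proof}
The first assertion is clear when the $g_i$ are continuous. In general, approximate $g_i$ in $L^2(\mu_{q_i}+\int\eta_{q_i}\d\Gamma)$ by a continuous $g_i'$ with the same bound. On a bounded range of $z$ the function $p_2$ is bounded below. So, by \eqref{k1}, $\eta_{q_i}(g_i-g_i')$ is small there in $L^2(\Gamma^n_{r,x})$, uniformly in $n$, and it is also small in $L^2(\Gamma)$. The assertion follows by uniform continuity of $\psi$.

The test functions $\e^{-z}1_{\{s<q\}}|\eta_q(P_{q,t}g)-\eta_t(g)|$, $q\le t$, and $\e^{-z}1_{\{s>q\}}|\eta_q|$ have integral zero under $\Gamma^n_{r,x}$, hence under $\Gamma$. Using countably many $g$, we see that $\eta$ is an entrance law at $s$ for $\Gamma$-a.e.\ point. Identity \eqref{k2} passes to the limit, with right-hand side $\beta_\infty-\beta_l$. Letting $l\to\infty$ gives $\lim_{q\downarrow s}|\eta_q|=1$ a.e. The mass bound follows from vague convergence.

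Finally let $w=F_{\cdot,t}g$, and replace $\eta(w)$ in \eqref{Sn} by $\eta_{b_l(s)}(w_{b_l(s)})$. The integrand becomes a test function. By \eqref{lip2}, \eqref{near2} and \eqref{k2}, the error is at most $C[\eps+C_\eps(\beta_\infty-\beta_l)]$, both for $\Gamma^n_{r,x}$ with $n\ge l$ and for $\Gamma$. Let $n\to\infty$, then $l\to\infty$, then $\eps\to0$.
\end{proof}

\begin{prop}\label{p4}
For every $(r,x)$ the sequence $\Gamma^n_{r,x}$ converges vaguely to a measure $\Gamma_{r,x}$. The limits are kernels and satisfy {\rm(1.A)}.
\end{prop}

\begin{proof}
\textit{Step 1.} For $r\le a<b$ and $0\le g\le1/3$ we have
\begin{equation}\label{Theta}
\int_a^bG(z,\eta_b(g))\,\d\Gamma^n_{r,x}=\sum_{(a',b']\subset(a,b]}P_{r,a'}(F_{a',b'}-P_{a',b'})(P_{b',b}g)(x).
\end{equation}
On functions with values in $[0,1]$ we have $F\ge P$, and $F-P$ is increasing. Applying \eqref{tel} for $\pi_{n+1}$ to each cell of $\pi_n$, we see that \eqref{Theta} decreases in $n$. By Proposition~\ref{p3} and Lemma~\ref{l4}, all limit points of $\Gamma^n_{r,x}$ agree on $\{z>0\}$ and have the same time marginal on $\{z=0\}$.

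Let $\chi_\eps(z)=(1-z/\eps)^+$. It follows that $\int_a^b\chi_\eps(z)\d\Gamma^n_{a,y}$ converges as $n\to\infty$ for every $y$. As $\eps\downarrow0$ the limit decreases to a Borel function $c_{a,b}(y)$, which is the mass of $\{z=0\}\cap(a,b]$ under any limit point of $\Gamma^n_{a,y}$.

\textit{Step 2.} Let $g=(g_1,\dots,g_j)$ be Borel functions from $E_b$ to $[0,1]$, and let $Y_q=P_{q,b}g(\xi_q)$, a martingale in $\mathbb R^j$. Let $\psi$ be a bounded $1$-Lipschitz function on $\mathbb R^j$. We claim that every limit point $\Gamma$ of $\Gamma^n_{r,x}$ satisfies
\begin{equation}\label{zero}
\int_a^b1_{\{z=0\}}\psi(\eta_b(g))\,\d\Gamma=\lim_{l\to\infty}\sum_{(a',b']\subset(a,b]}\Pi_{r,x}\big[\psi(Y_{a'})c_{a',b'}(\xi_{a'})\big],
\end{equation}
where the sum is over cells of $\pi_l$. Let $t_0<t_1<\cdots$ be the points of $\pi_n$ in $[a,b]$, and write $R_i$ for $R_{t_{i-1},t_i}(\xi_{t_{i-1}},\cdot)$. By Jensen's inequality and \eqref{dom},
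\[
\sum_i\Pi_{r,x}\int k(z)\big|\rho(P_{t_i,b}g)-Y_{t_{i-1}}\big|^2\d R_i\le\sum_i\Pi_{r,x}\big[|Y_{t_i}-Y_{t_{i-1}}|^2\big]\le j.
\]
Now $\chi_\eps\le k/k(\eps)$, and $|R_i|$ is at most the conditional probability that $\zeta\in(t_{i-1},t_i]$. Replace $\rho(P_{t_i,b}g)$ first by $Y_{t_{i-1}}$, and then by the value of $Y$ at the left end of the enclosing cell of $\pi_l$. For $n\ge l$ this gives
\begin{align*}
\Big|\int_a^b\chi_\eps(z)\psi(\eta_b(g))\d\Gamma^n_{r,x}&-\sum_{(a',b']}\Pi_{r,x}\Big[\psi(Y_{a'})\int_{a'}^{b'}\chi_\eps(z)\d\Gamma^n_{a',\xi_{a'}}\Big]\Big|\\
&\le\sqrt{j/k(\eps)}+\Pi_{r,x}\big[|Y_{a_n(\zeta)}-Y_{a_l(\zeta)}|;\zeta\in(a,b]\big].
\end{align*}
Let $n\to\infty$ along the subsequence, then $\eps\to0$, then $l\to\infty$. Since $Y_{a_n(\zeta)}\to Y_{\zeta-}$ a.s., we obtain \eqref{zero}.

\textit{Step 3.} Formula \eqref{zero} determines the law of $\eta_b$ on $\{z=0\}\cap(a,b]$ for all $a<b$. It therefore determines $\Gamma$ on $\{z=0\}$. So the limit point is unique and the whole sequence converges. The limit is Borel in $x$, and (1.A) passes to it by bounded convergence.
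\end{proof}

\begin{prop}\label{p5}
The pair $(P,\Gamma)$ satisfies {\rm(1.B)}.
\end{prop}

\begin{proof}
Fix $(r,x)$ and $\eps>0$, and write $\Pi$ and $\C$ for $\Pi_{r,x}$ and $\C_{r,x}$. Let $r=t_0<t_1<\cdots$ be the points of $\pi_n$ in $[r,T]$. By \eqref{dom}, the kernel $\int k_\eps(z)\rho\,R_{t_{i-1},t_i}(y,\d z,\d\rho)$ has a density with respect to $P_{t_{i-1},t_i}(y,\cdot)$ taking values in $[0,1]$. Let $\alpha_i$ be this density evaluated at $(\xi_{t_{i-1}},\xi_{t_i})$, with $\alpha_i=0$ if $\xi_{t_i}=\partial$. Let $A^n(a,b]$ be the sum of the $\alpha_i$ over the cells in $(a,b]$.

\textit{Step 1.} For $H$ and $H'$ as in \eqref{C}, the Markov property gives
\[
\Pi\big[HH'A^n(a,b]\big]=\Pi\Big[H\int_a^bk_\eps(z)\Pi_\eta(H')\,\d\Gamma^n_{a,\xi_a}\Big].
\]
On $(a,b]$, the quantity $\Pi_\eta(H')$ is a constant plus $\eta_b(g)$ for some bounded Borel $g$. So the integrand is a test function, and the right-hand side tends to $\C[HH'k_\eps(z)1_{(a,b]}]$. Summing over the cells of a fixed $\pi_l$, we get
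\begin{equation}\label{weak}
\Pi\big[Z\,A^n(a,b]\big]\longrightarrow\C\big[Z\,k_\eps(z)1_{(a,b]}\big]
\end{equation}
for every finite product $Z$ of bounded Borel functions of single coordinates $\xi_q$.

\textit{Step 2.} Given the path up to time $t_i$, with $\xi_{t_i}\ne\partial$, the mean of $A^n(t_i,b]$ is at most $k(\eps)[1-P_{t_i,b}1(\xi_{t_i})]$. Therefore, summing over pairs of cells in $(a,b]$,
\begin{equation}\label{pairs}
\Pi\Big[\sum_{i<i'}\alpha_i\alpha_{i'}\Big]\le k(\eps)\int_a^bk_\eps(z)(1-|\eta_b|)\,\d\Gamma^n_{r,x}.
\end{equation}
Since $\alpha_i^2\le\alpha_i$, it follows that $\Pi[A^n(a,b]^2]\le k(\eps)+2k(\eps)^2$. By \eqref{weak}, $A^n(a,b]$ converges weakly in $L^2(\Pi)$, and its limit is the density with respect to $\Pi$ of the path marginal of $k_\eps(z)1_{(a,b]}\C$. As $k_\eps>0$, the path marginal of $\C$ is absolutely continuous with respect to $\Pi$. Disintegration gives $\C=\Pi(\d\omega)A(\omega,\d\gamma)$, and the weak limit is $A^\eps(a,b]:=\int_a^bk_\eps(z)\d A$.

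\textit{Step 3.} For numbers $\alpha_i\in[0,1]$, Bonferroni's inequality gives
\[
\sum_i\alpha_i-\sum_{i<i'}\alpha_i\alpha_{i'}\le1-\prod_i(1-\alpha_i)\le1.
\]
So the left-hand side of \eqref{pairs} bounds $\Pi[(A^n(a,b]-1)^+]$. The convex functional $Z\mapsto\Pi[(Z-1)^+]$ is weakly lower semicontinuous on $L^2(\Pi)$. Letting $n\to\infty$ and summing over the cells of $\pi_l$, we obtain
\[
\Pi\Big[\sup_s\big(A^\eps(\{s\})-1\big)^+\Big]\le k(\eps)\int k_\eps(z)\big(1-|\eta_{b_l(s)}|\big)\d\Gamma_{r,x}.
\]
The right-hand side tends to $0$ as $l\to\infty$. So a.s.\ $A^\eps(\{s\})\le1$ for all cuts $s$. Letting $\eps\downarrow0$ along a sequence gives (1.B).
\end{proof}

\section{Proofs of the main results}

\noindent\textit{Proof of Theorems~\ref{t1} and~\ref{t2}.} Let $V$ be a normalized cumulant semigroup. By Propositions~\ref{p3}--\ref{p5}, the pair $(P,\Gamma)$ constructed in Section~4 is admissible, and $V_{\cdot,t}f$ solves \eqref{main} whenever $\inf f>0$.

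Let $(P',\Gamma')$ be any admissible pair such that $V_{\cdot,t}f$ solves the corresponding equation for all $t$ and all $2/3\le f\le1$. We show that it equals $(P,\Gamma)$. By \eqref{near} and \eqref{spine} we have $P'=P$. Apply \eqref{S} for $\Gamma'$ to each term on the right of \eqref{Theta}. That sum becomes $\int_a^bG(z,v_n)\d\Gamma'_{r,x}$, where
\[
v_n=\eta\big(F_{\cdot,b_n(s)}P_{b_n(s),b}g\big),\qquad |v_n-\eta_b(g)|\le1-|\eta_{b_n(s)}|\to0.
\]
Thus $\Gamma_{r,x}$ and $\Gamma'_{r,x}$ give the same integrals in Lemma~\ref{l4}. They agree on $\{z>0\}$, and $\Gamma'_{a,y}(\{z=0\}\cap(a,b])=c_{a,b}(y)$ for all $a<b$ and $y$. Let $\C'$ be the measure \eqref{C} for $\Gamma'$. By Lemma~\ref{l5},
\[
\int_a^b1_{\{z=0\}}\psi(\eta_b(g))\,\d\Gamma'_{r,x}=\lim_{l\to\infty}\C'_{r,x}\big[\psi(Y_{a_l(s)});z=0,\ s\in(a,b]\big].
\]
By \eqref{C}, this is the right-hand side of \eqref{zero}. So $\Gamma'=\Gamma$ on $\{z=0\}$ as well.

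Now start from an admissible pair. Proposition~\ref{p2} gives a normalized cumulant semigroup solving its equation for $2/3\le f\le1$. By what we have just proved, the pair is the one attached to this semigroup in Section~4. So the equation holds whenever $\inf f>0$. The uniqueness assertions of Theorem~\ref{t1} follow from Proposition~\ref{p1} and Lemma~\ref{l2}. Both theorems are proved.\qed

\medskip
\noindent\textit{Proof of Theorem~\ref{t3}.} Let $(a',b']\subset(a,b]$ be a cell of $\pi_n$. By (1.B), the measure $\C_{a',y}[\xi_{b'}\in\cdot\,;\gamma\in B\cap(a',b']]$ has a jointly Borel density $\varphi(y,\cdot)$ with respect to the law of $\xi_{b'}$ under $\Pi_{a',y}$. By \eqref{C} and the Markov property, $\varphi(\xi_{a'},\xi_{b'})$ is the conditional mean of $A(B\cap(a',b'])$ given $(\xi_q:q\in\pi_n)$, under every $\Pi_{r,x}$ with $r\le a$. Sum over the cells and take the upper limit in $n$. By martingale convergence, this function of $(\xi_q:a\le q\le b)$ equals $A(B)$ a.s.

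The continuity of $c$ and \eqref{jump} restate the bound in (1.B), because $k(z)(1-\e^{-z}-z\e^{-z})=z\e^{-z}$. Since $\Gamma_{r,x}=\Pi_{r,x}[A]$, equation \eqref{super} follows from \eqref{main} once we know that $\eta(u)=u_s(\xi_s)$ a.e.\ on $\{z=0\}$. By Lemma~\ref{l1},
\begin{equation}\label{u}
|u_q-P_{q,b}u_b|\le C(1-P_{q,b}1),\qquad q\le b\le t.
\end{equation}
By Lemma~\ref{l5}, a.e.\ on $\{z=0\}$ and for all $b$ with $s<b\le t$, we have $P_{q,b}u_b(\xi_q)\to\eta_b(u_b)$ and $P_{q,b}1(\xi_q)\to|\eta_b|$ as $q\downarrow s$. Hence
\[
\limsup_{q\downarrow s}|u_q(\xi_q)-\eta_b(u_b)|\le C(1-|\eta_b|).
\]
Letting $b\downarrow s$ gives the claim. Under the last hypothesis of the theorem, the same argument applies to all marks.\qed

\medskip
\noindent\textit{Proof of Theorem~\ref{t4}.} Fix $(r,x)$ and a countable dense set $D$ containing $0$, $r$ and $T$. Apply Theorems~\ref{t2} and~\ref{t3} on $D$. Since $t\mapsto P_{r,t}1(x)$ is right continuous, (1.A) shows that the cuts $q+$, $q\in D$, are not charged. We identify each remaining cut with the real number $s$ for which its upper part is $D\cap[s,T]$.

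Consider the following property of a path indexed by $D$. At every real $s\in[r,T)$ after which the path is still alive, the limit $\xi_{s+}$ exists in $E$, it equals $\xi_s$ if $s\in D$, and
\[
\lim_{q\downarrow s}P_{q,b}g(\xi_q)=P_{s,b}g(\xi_{s+})
\]
for all $b\in D\cap(s,T]$ and all $g$ in a fixed countable family that determines finite measures. The paths without this property form an analytic set, which is $\Pi_{r,x}$-null by hypothesis. By (1.B) it is also $\C_{r,x}$-null. So the property holds $\Pi_\eta$-a.s.\ at the time $s$ of the mark, for $\Gamma_{r,x}$-a.e.\ mark.

Let $\bar\eta$ be the law of $\xi_{s+}$ under $\Pi_\eta$, with $\bar\eta=\eta_T$ if $s=T$. Bounded convergence gives $\eta_b=\bar\eta P_{s,b}$. Inequality \eqref{u} holds for real times, and $P_{s,b}1\to1$ pointwise as $b\downarrow s$. Hence $\eta(u)=\bar\eta(u_s)$. In the same way, \eqref{u} and the right continuity of the martingales show that $u_q(\xi_q)\to u_s(\xi_s)$ as $q\downarrow s$. Replacing $z\eta$ by $z\bar\eta\in M(E)$, we obtain the stated form of \eqref{super} for $t\in D$.

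It remains to see that $c$ and $m$ do not depend on $D$. Let $D'\supset D$ be countable. Restrict the marks for $D'$ to $D$. This preserves the real time $s$ and the measure $\bar\eta$. By right continuity, the path on $D'$ is a.s.\ determined by the path on $D$. So the restricted pair is admissible, and $V$ solves its equation \eqref{main} on $D$. By Theorem~\ref{t2} it is the pair for $D$. Since any real $t$ can be added to $D$, the proof is complete.\qed

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bansaye, V. and Simatos, F. (2015): On the scaling limits of Galton--Watson processes in varying environments. \textit{Electron. J. Probab.} \textbf{20}, no.~75.

Bertoin, J., Fontbona, J. and Mart\'{\i}nez, S. (2008): On prolific individuals in a supercritical continuous-state branching process. \textit{J. Appl. Probab.} \textbf{45}, 714--726.

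Dawson, D.A., Gorostiza, L.G. and Li, Z. (2002): Nonlocal branching superprocesses and some related models. \textit{Acta Appl. Math.} \textbf{74}, 93--112.

Duquesne, T. and Winkel, M. (2007): Growth of L\'evy trees. \textit{Probab. Theory Related Fields} \textbf{139}, 313--371.

Dynkin, E.B. (1991): Branching particle systems and superprocesses. \textit{Ann. Probab.} \textbf{19}, 1157--1194.

Dynkin, E.B. (1994): \textit{An Introduction to Branching Measure-Valued Processes}. Amer. Math. Soc., Providence.

Dynkin, E.B., Kuznetsov, S.E. and Skorokhod, A.V. (1994): Branching measure-valued processes. \textit{Probab. Theory Related Fields} \textbf{99}, 55--96.

Engl\"ander, J. and Pinsky, R.G. (1999): On the construction and support properties of measure-valued diffusions on $D\subseteq\mathbb R^d$ with spatially dependent branching. \textit{Ann. Probab.} \textbf{27}, 684--730.

Evans, S.N. and O'Connell, N. (1994): Weighted occupation time for branching particle systems and a representation for the supercritical superprocess. \textit{Canad. Math. Bull.} \textbf{37}, 187--196.

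Fang, R. and Li, Z. (2022): Construction of continuous-state branching processes in varying environments. \textit{Ann. Appl. Probab.} \textbf{32}; arXiv:2002.09113.

Fang, R., Li, Z. and Liu, J. (2022): A scaling limit theorem for Galton--Watson processes in varying environments. arXiv:2204.06339.

Gumenyuk, P., Hasebe, T. and P\'erez, J.-L. (2022): Loewner theory for Bernstein functions II: applications to inhomogeneous continuous-state branching processes. arXiv:2211.12442.

Ikeda, N., Nagasawa, M. and Watanabe, S. (1968): Branching Markov processes I, II. \textit{J. Math. Kyoto Univ.} \textbf{8}, 233--278, 365--410.

Ji\v{r}ina, M. (1958): Stochastic branching processes with continuous state space. \textit{Czechoslovak Math. J.} \textbf{8}, 292--313.

Leduc, G. (2000): The complete characterization of a general class of superprocesses. \textit{Probab. Theory Related Fields} \textbf{116}, 317--358.

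Li, Z. (2011): \textit{Measure-Valued Branching Markov Processes}. Springer, Heidelberg.

Li, Z. and Zhang, J. (2025a): Two-type continuous-state branching processes in varying environments. arXiv:2502.02852.

Li, Z. and Zhang, J. (2025b): Stochastic equations for two-type continuous-state branching processes in varying environments. arXiv:2502.03890.

Meyer, P.-A. (1975): Renaissance, recollements, m\'elanges, ralentissement de processus de Markov. \textit{Ann. Inst. Fourier} \textbf{25}, 465--497.

Rhyzhov, Yu.M. and Skorokhod, A.V. (1970): Homogeneous branching processes with a finite number of types and continuously varying mass. \textit{Theory Probab. Appl.} \textbf{15}, 704--707.

Silverstein, M.L. (1968): A new approach to local times. \textit{J. Math. Mech.} \textbf{17}, 1023--1054.

Watanabe, S. (1968): A limit theorem of branching processes and continuous state branching processes. \textit{J. Math. Kyoto Univ.} \textbf{8}, 141--167.

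Watanabe, S. (1969): On two dimensional Markov processes with branching property. \textit{Trans. Amer. Math. Soc.} \textbf{136}, 447--466.

\endgroup

\end{document}
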